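\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ur}{\underline{\rho}}
\newcommand{\us}{\underline{\sigma}}
\newcommand{\hs}{\hat\sigma_S}
\newcommand{\tz}{\tilde Z}
\newcommand{\eps}{\epsilon}

\title{\bf Optimal second-order accuracy and the causal bootstrap in stratified randomized experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a randomized experiment with $n$ units, $M$ strata and bounded outcomes. Yu, Zhu and Liu state that the causal bootstrap, studentized by the sharp variance estimator, has error $o_P(n^{-1/2})$ under a differentiability condition. We bound the error for all stratum sizes without that condition, and we show that the bound is attained. For equal strata and co-monotonic outcomes the worst-case error is of order $\omega\sqrt{M/n}$, where $\omega$ is the scale above which the stratum quantile functions are Lipschitz. For regular outcomes this is $M/n$, so the refinement holds exactly when $M=o(\sqrt n)$. We then construct a randomized confidence interval that needs no smoothness or non-lattice condition. For $2\le M\le n^{1-\varepsilon}$ equal strata its coverage error is $O(\{M/(n\log n)\}^{1/2})$, and no interval that agrees to first order with the sharp Wald interval has a smaller order of error. Thus second-order accuracy without regularity is possible if and only if $M=o(\log n)$.
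\end{abstract}

\section{Introduction}

In the design-based analysis of an experiment, the variance of the difference in means depends on how the two potential outcomes are coupled, and the data do not reveal the coupling. Aronow, Green and Lee (2014) estimated the largest variance compatible with the marginal distributions. Imbens and Menzel (2021) introduced the causal bootstrap, which imputes the coupling attaining this bound and repeats the randomization. These ideas have since been extended, at first order, to regression adjustment (Mikhaeil and Green, 2024) and to general designs (Brennan et al., 2025). Higher-order results for sampling without replacement, such as Babu and Singh (1985), Chen and Sitter (1993) and Bloznelis (2003), concern linear or smooth statistics. The stratified Berry--Esseen bounds of Tian, Yang and Ding (2025) are of order $n^{-1/2}$.

The closest work is Yu, Zhu and Liu (2024), hereafter YZL. Their Theorem~4 states that the stratified causal bootstrap approximates the law of the studentized estimator with error $o_P(n^{-1/2})$, whether the strata are large or small. Besides bounded non-lattice outcomes, it assumes Fr\'echet differentiability of the variance functional and a coupling within $o(n^{-1/2})$ of the co-monotonic one. As they point out, the $n^{-1}$ rate of Imbens and Menzel rests on an expansion with known variance. The difficulty is that the sharp variance contains the minimum of two distribution functions, and a minimum is not differentiable. The resulting error accumulates over strata.

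Our first contribution is the exact order of this error. Theorems~\ref{t:edge} and~\ref{t:boot} give non-asymptotic bounds for all stratum sizes, with no assumption on differentiability or on the coupling. For regular marginals the rate is $M/n$, which improves $o_P(n^{-1/2})$ to $O_P(n^{-1})$ when $M$ is bounded. Theorem~\ref{t:sharp} shows that the rates are attained at every level of regularity. In particular, the conclusion of YZL fails when there are too many strata.

Our second contribution is an interval for arbitrary bounded outcomes. It replaces the absolute value hidden in the sharp variance by a deconvolved version that depends on the confidence level. Its coverage error is $O\{(N\log N)^{-1/2}\}$, where $N$ is the smallest stratum size (Theorem~\ref{t:deb}). This beats the worst case of the causal bootstrap, and it is $o(n^{-1/2})$ for a fixed number of comparable strata.

Our third contribution is a lower bound for every interval that agrees to first order with the sharp Wald interval (Theorem~\ref{t:low}). It shows that the last rate is minimax, including the logarithm, whenever there are at least two strata and their common size grows polynomially in $n$.

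Several tools are borrowed. Deconvolution of $|x|$ and moment-matching priors come from the estimation of nonsmooth functionals (Lepski, Nemirovski and Spokoiny, 1999; Cai and Low, 2011). That kinks can defeat the bootstrap goes back to D\"umbgen (1993). We bound cumulants through zero-free regions, in the spirit of Lebowitz et al.\ (2016), and we control remainders by randomized concentration, as do Chen and Shao (2007) and Shao and Zhou (2016).

Sections~\ref{s:sre} and~\ref{s:var} describe the design and the variance estimator. Section~\ref{s:boot} treats the causal bootstrap, Section~\ref{s:deb} treats optimal intervals, and Section~\ref{s:con} concludes. All proofs are in the Supplementary Material below.

\section{Stratified Randomized Experiments}\label{s:sre}

Stratum $m$, written $[m]$, has $n_m$ units and weight $\pi_m=n_m/n$. Independently across strata, a uniformly random set of $n_{m1}$ units is treated and the other $n_{m0}$ are controls. Let $Z_i$ be the treatment indicator, $\rho_m=n_{m1}/n_m$, and $\tz_i=Z_i-\rho_m$ for $i\in[m]$. The potential outcomes $Y_i(1),Y_i(0)$ are fixed, and we observe $Y_i(Z_i)$. The estimand is $\tau=n^{-1}\sum_i\tau_i$, where $\tau_i=Y_i(1)-Y_i(0)$. The estimator $\hat\tau$ is the $\pi_m$-weighted average of the stratum differences in means. Then
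\[
S=\sqrt n(\hat\tau-\tau)=n^{-1/2}\sum_i a_i\tz_i,\qquad
a_i=\frac{Y_i(1)}{\rho_m}+\frac{Y_i(0)}{1-\rho_m},\qquad \sigma^2=\var(S).
\]
In stratum $m$, let $G_m$ and $F_m$ be the distribution functions of $Y_i(1)$ and $Y_i(0)$, and let $H_m$ be their joint distribution function. Let $\hat G_m$ and $\hat F_m$ be the empirical distribution functions in the two arms. Quantile functions are left-continuous.

\begin{condition}\label{c1}
For all $m$, $n_{m1},n_{m0}\ge2$ and $\ur\le\rho_m\le1-\ur$, where $\ur>0$.
\end{condition}

\begin{condition}\label{c2}
All potential outcomes lie in $[0,1]$, and $\sigma\ge\us>0$.
\end{condition}

These are the overlap, boundedness and non-degeneracy assumptions of YZL, after rescaling and with no limits required. Positive constants $c,C$, and those implied by $O(\cdot)$, may change from line to line. They depend only on $\ur$, $\us$, the level when one is fixed, and the constant $\ell$ of Condition~\ref{c3} when it is assumed. Double integrals are over $[0,1]^2$ with respect to $dx\,dy$. We write $\Phi$, $\phi$ and $z_a$ for the standard normal distribution function, density and $a$-quantile.

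\section{Sharp Variance Estimator}\label{s:var}

The largest covariance between variables with laws $G$ and $F$ is
$\Gamma(G,F)=\iint[\min\{G(x),F(y)\}-G(x)F(y)]$. Put
\[
V_m(G,F)=\frac{1-\rho_m}{\rho_m}\Gamma(G,G)+\frac{\rho_m}{1-\rho_m}\Gamma(F,F)+2\Gamma(G,F).
\]
The sharp bound and its estimator in YZL are
\begin{align*}
\sigma_S^2&=\sum_m\pi_m\frac{n_m}{n_m-1}V_m(G_m,F_m),\\
\hs^2&=\sum_m\pi_m\Big\{\frac{n_{m0}\Gamma(\hat G_m,\hat G_m)}{n_{m1}-1}+\frac{n_{m1}\Gamma(\hat F_m,\hat F_m)}{n_{m0}-1}+\frac{2n_m\Gamma(\hat G_m,\hat F_m)}{n_m-1}\Big\}.
\end{align*}
With $H_m^U(x,y)=\min\{G_m(x),F_m(y)\}$, the slack in the bound is
\[
\delta=\sigma_S^2-\sigma^2=2\sum_m\pi_m\frac{n_m}{n_m-1}\iint(H_m^U-H_m)\ge0 .
\]
We call the population \emph{co-monotonic} if $\delta=0$, that is, if $H_m=H_m^U$ for all $m$.

The minimum has a kink where $d_m(x,y)=G_m(x)-F_m(y)$ vanishes. The noise in $\hat d_m(x,y)=\hat G_m(x)-\hat F_m(y)$ has the scale $h_m$ defined by
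\[
h_m(x,y)^2=[G_m(x)\{1-G_m(x)\}+F_m(y)\{1-F_m(y)\}]/n_m .
\]
We measure the effect of the kink by
\[
\Lambda=\sum_m\pi_m\Lambda_m,\qquad \Lambda_m=\iint\frac{h_m^4}{(h_m+|d_m|)^3}\le n_m^{-1/2},\qquad 0/0=0 .
\]
To linearize $\hs^2$, let $I_m=1\{d_m\le0\}$, let $\mu_{mz}$ be the stratum mean of $Y_i(z)$, and put
\begin{align*}
f_{m1}(s)&=\frac{1-\rho_m}{\rho_m}(s-\mu_{m1})^2+2\iint1\{x\ge s\}\{I_m(x,y)-F_m(y)\},\\
f_{m0}(s)&=\frac{\rho_m}{1-\rho_m}(s-\mu_{m0})^2+2\iint1\{y\ge s\}\{1-I_m(x,y)-G_m(x)\}.
\end{align*}
These functions are uniformly bounded and Lipschitz, and they depend only on the marginals. Define
\begin{equation}\label{e:L}
L=n^{-1}\sum_ib_i\tz_i,\qquad b_i=f_{m1}\{Y_i(1)\}/\rho_m-f_{m0}\{Y_i(0)\}/(1-\rho_m).
\end{equation}

\begin{proposition}\label{p:lin}
Under Conditions~\ref{c1} and~\ref{c2}, $E|\hs^2-\sigma_S^2-L|\le C(\Lambda+M/n)$.
\end{proposition}

\section{Causal Bootstrap Based on Rank-preserving Imputation}\label{s:boot}

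The procedure of Imbens and Menzel, as stratified by YZL, has three steps.

\textbf{1. Imputation.} Give the unit of rank $r$ in arm $z$ of stratum $m$ the potential outcomes $\hat G_m^{-1}(r/n_{mz})$ and $\hat F_m^{-1}(r/n_{mz})$. Ties in rank are broken arbitrarily. Without ties this is the rule of YZL. The imputed population is co-monotonic, and a star marks its parameters and statistics.

\textbf{2. Resampling.} Apply the original design to the imputed population. Let $q_a^*$ be the $a$-quantile of $T^*=S^*/\hs^*$ under this conditional law $\pr^*$.

\textbf{3. Interval.} Report $\mathcal I^*=[\hat\tau-q^*_{1-\alpha/2}\hs/\sqrt n,\ \hat\tau-q^*_{\alpha/2}\hs/\sqrt n]$.

Following YZL, we compare $T^*$ with $T=(\sigma_S/\sigma)S/\hs$. A ratio with zero denominator is set to zero. Lattice behaviour is measured through $A_m=G_m^{-1}/\rho_m+F_m^{-1}/(1-\rho_m)$.

\begin{definition}
A pair $(\eta,U)\in(0,1]\times(0,\infty)$ is admissible if
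\[
\chi(u)=\sum_m\pi_m\Big\{1-\Big|\int_0^1e^{\ii uA_m(s)}ds\Big|^2\Big\}\ge\eta\qquad\text{for all } \ur<u\le U .
\]
For such a pair, put
\[
\kappa=\Lambda+\frac{M}{\eta^2n}+\frac1{U\sqrt n},\qquad \kappa_\delta=\kappa+\frac1\eta\Big(\frac\delta n\Big)^{1/2}.
\]
\end{definition}

The pair $(1,\ur)$ is always admissible, so the definition imposes no assumption. Note that $\kappa$ depends only on the design and the marginals. Let $\gamma_1=\sqrt nE(S^3)$, $\gamma_2=\sqrt n\,\cov(S,L)$, and
\begin{equation}\label{e:p}
p(t)=\frac{\gamma_2}{2\sigma\sigma_S^2}t^2-\frac{\gamma_1}{6\sigma^3}(t^2-1),\qquad\Psi(t)=\Phi(t)+n^{-1/2}p(t)\phi(t).
\end{equation}

\begin{theorem}[Edgeworth expansion]\label{t:edge}
Under Conditions~\ref{c1} and~\ref{c2}, for every admissible pair,
$\sup_t|\pr(T\le t)-\Psi(t)|\le C\kappa_\delta$.
\end{theorem}

\begin{theorem}[Second-order refinement]\label{t:boot}
Under Conditions~\ref{c1} and~\ref{c2}, for every admissible pair,
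\[
E\sup_t|\pr(T\le t)-\pr^*(T^*\le t)|\le C\kappa_\delta ,
\]
and $\pr(S\le q_a^*\hs)=\Phi(z_a\sigma_S/\sigma)+O(\kappa_\delta)$ for each $a\in(0,1)$. Moreover,
\[
c\delta-C\kappa\le\pr(\tau\in\mathcal I^*)-(1-\alpha)\le C(\delta+\kappa).
\]
\end{theorem}

One condition on the marginals controls all three terms of $\kappa$.

\begin{condition}\label{c3}
There are $\ell\ge1$ and $\omega_m\in[n_m^{-1/2},1]$ such that $Q(s')-Q(s)\le\ell(s'-s+\omega_m)$ for all $m$, all $0<s<s'\le1$ and $Q\in\{G_m^{-1},F_m^{-1}\}$.
\end{condition}

Every population satisfies Condition~\ref{c3} with $\omega_m=1$. At the other extreme, $\omega_m=n_m^{-1/2}$ is the finite-population form of a density bounded below on an interval. We call this case \emph{regular}.

\begin{corollary}\label{cor:rate}
Assume Conditions~\ref{c1} and~\ref{c2}.

(i) Under Condition~\ref{c3}, some admissible pair has $\eta\ge c$ and $\kappa\le C\sum_m\pi_m\omega_mn_m^{-1/2}$. Hence $\kappa\le CM/n$ in the regular case, and $\kappa\le C\sqrt{M/n}$ in general.

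(ii) Let $M$ be fixed, let $\pi_m$ and $\rho_m$ converge to positive limits, and let $G_m$ and $F_m$ converge weakly. Suppose that in no stratum do the two limiting quantile functions have a common jump in $(0,1)$, and that some limiting $A_m$ is the quantile function of a non-lattice law. If $\delta\to0$, then $\kappa_\delta=o(n^{-1/2})$ for suitable admissible pairs.
\end{corollary}

Part (ii) gives the conclusion of YZL under checkable assumptions. It needs only $\delta\to0$, whereas their Condition~6(ii) forces $\delta=o(n^{-1/2})$.

To show that part (i) is sharp, call a design \emph{balanced} if it has $M$ strata of even size $N=n/M$ and $\rho_m=1/2$. Let $\mathcal P_J$ be the population in which the $i$th unit of each stratum has $Y_i(1)=Y_i(0)=\lceil Ji/N\rceil/J$. For $2\le J\le\sqrt N$ it is co-monotonic and satisfies Condition~\ref{c3} with $\ell=2$ and $\omega_m=1/J$.

\begin{theorem}[Sharpness]\label{t:sharp}
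There are $c,c_0,M_0>0$, depending only on $\alpha$, such that the following holds for every balanced design with $M\ge M_0$ and every integer $2\le J\le c_0\sqrt N$. For the population $\mathcal P_J$,
\[
\pr(\tau\in\mathcal I^*)\le1-\alpha-\frac{c}{J\sqrt N},
\]
and $|\pr(T\le1)-\pr^*(T^*\le1)|\ge c/(J\sqrt N)$ with probability at least $1/2$.
\end{theorem}

Take $J=\lfloor c_0\sqrt N\rfloor$. Once $M$, $N$ and $\ell$ exceed constants, the worst-case error over regular co-monotonic populations has exact order $M/n$. It is $o(n^{-1/2})$ if and only if $M=o(\sqrt n)$.

With this $J$ and $M=N^2$, the populations satisfy Conditions~1, 3, 4, 5 and~6(ii) of YZL, yet the error has order $n^{-1/3}$. Their conclusion therefore does not extend to all stratum sizes, and their differentiability assumption must be read as excluding such cases. With $J=2$ and $N$ large but fixed, the interval undercovers by a fixed amount as $M\to\infty$.

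\section{Optimal Intervals Based on a Debiased Sharp Variance}\label{s:deb}

Since $2\min(G,F)=G+F-|G-F|$, the only nonsmooth part of the sharp bound is the term $-\sum_m\pi_m\iint|d_m|$. A critical value matters only when $S$ is near it. We therefore estimate $|d_m|$ with little bias \emph{given} $S=z_a\sigma$, starting from $|d|=(2/\pi)\int_0^\infty(1-\cos ud)u^{-2}du$.

Let $N=\min_mn_m$ and $\Omega=(\ur N\log N/40)^{1/2}$. Regress $\hat d_m(x,y)$ on $S/\sigma$, with slope $\beta_m=\cov(\hat d_m,S)/\sigma$ and residual variance $s_m^2=\var(\hat d_m)-\beta_m^2$. Let $\bar p$ be the polynomial \eqref{e:p} with $I_m$ replaced by $1/2$. The versions $\beta_m^*$, $s_m^*$ and $\bar p^*$ computed from the imputed population are statistics; we set them to zero if $\sigma^*=0$. For a level $a\in(0,1)$, define
\begin{align*}
\psi_a(d,\beta,s^2)&=\frac2\pi\int_0^\infty\frac{1-1\{u\le\Omega\}\,e^{u^2s^2/2}\cos\{u(d-z_a\beta)\}}{u^2}\,du,\\
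\tilde\sigma_a^2&=\Big[\hs^2+\sum_m\pi_m\iint\{|\hat d_m|-\psi_a(\hat d_m,\beta_m^*,s_m^{*2})\}\Big]_+,\\
\tilde c_a&=\{z_a-n^{-1/2}\bar p^*(z_a)\}\tilde\sigma_a+N^{-0.26}\xi_0 .
\end{align*}
Here $\xi_0$ is standard normal and independent of the data. This vanishing jitter is the classical device for removing lattice effects. The interval is
$\tilde{\mathcal I}=[\hat\tau-\tilde c_{1-\alpha/2}/\sqrt n,\ \hat\tau-\tilde c_{\alpha/2}/\sqrt n]$.

\begin{theorem}[Accuracy without regularity]\label{t:deb}
Under Conditions~\ref{c1} and~\ref{c2}, for each $a\in(0,1)$,
\[
\pr(S\le\tilde c_a)=\Phi(z_a\sigma_S/\sigma)+O\{(N\log N)^{-1/2}+\delta N^{-0.4}\},
\]
and $\tilde c_a-z_a\sigma_S\to0$ in probability, uniformly over populations, as $N\to\infty$. Moreover,
\[
c\delta-C(N\log N)^{-1/2}\le\pr(\tau\in\tilde{\mathcal I})-(1-\alpha)\le C\{\delta+(N\log N)^{-1/2}\}.
\]
\end{theorem}

A lower bound needs some restriction on the interval, since tossing a coin between the empty set and the real line gives exact coverage. We require only first-order agreement with the sharp Wald interval.

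\begin{definition}
Possibly randomized intervals $[\hat\tau_-,\hat\tau_+]$ are asymptotically sharp over a class of populations if $\sqrt n(\hat\tau_\pm-\hat\tau)\mp z_{1-\alpha/2}\sigma_S\to0$ in probability, uniformly over the class.
\end{definition}

Both $\mathcal I^*$ and $\tilde{\mathcal I}$ have this property when $N\to\infty$. Let $\mathcal C_J$ be the class of co-monotonic populations satisfying Condition~\ref{c2} with $\us^2=1/40$ and Condition~\ref{c3} with $\ell=2$ and $\omega_m=1/J$.

\begin{theorem}[Minimax lower bound]\label{t:low}
There are $c,c_0>0$, depending only on $\alpha$, with the following property. Take any sequence of balanced designs with $n\to\infty$ and $M\ge2$, and any integers $3\le J\le c_0(N/\log n)^{1/2}$. If the intervals $\mathcal I$ are asymptotically sharp over $\mathcal C_J$, then for all large $n$,
\[
\sup_{\mathcal C_J}|\pr(\tau\in\mathcal I)-(1-\alpha)|\ge\frac{c}{J\sqrt{N\log n}} .
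\]
\end{theorem}

So in this range of $J$ the causal bootstrap is within a factor $\sqrt{\log n}$ of optimal. Taking $J=3$ and comparing with Theorem~\ref{t:deb} gives the exact rate when no regularity is assumed.

\begin{corollary}\label{cor:mm}
Fix $\varepsilon>0$ and consider balanced designs with $2\le M\le n^{1-\varepsilon}$. Over all co-monotonic populations satisfying Condition~\ref{c2} with $\us^2=1/40$, the minimax coverage error of asymptotically sharp intervals has order $\{M/(n\log n)\}^{1/2}$, and $\tilde{\mathcal I}$ attains it. Error $o(n^{-1/2})$ is attainable if and only if $M=o(\log n)$.
\end{corollary}

\section{Conclusion and future work}\label{s:con}

Second-order accuracy with the sharp variance is limited by the number of strata. For regular outcomes the causal bootstrap achieves it up to $M=o(\sqrt n)$. For arbitrary bounded outcomes the limit is $M=o(\log n)$, and a debiased interval reaches it.

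Some questions remain. We have assumed bounded outcomes throughout. The lower bounds concern balanced designs and do not cover $M=1$. A logarithmic gap remains in the minimax rate when $\omega\to0$, and also when $N=n^{o(1)}$. The interval $\tilde{\mathcal I}$ was built to identify the optimal rate, and we have not studied its behaviour at practical sample sizes.

\appendix
\renewcommand{\thesection}{S\arabic{section}}
\section*{Supplementary Material}

\section{Linear statistics}

Let $\mathcal Z$ be the set of variables $\zeta=\sum_i\theta_i\tz_i$ with real $\theta_i$ and $\sum_i\theta_i^2\le1$. By Maclaurin's inequality,
\[
E\exp\Big(s\sum_{i\in[m]}\theta_iZ_i\Big)\le\Big(n_m^{-1}\sum_{i\in[m]}e^{s\theta_i}\Big)^{n_{m1}}\le\exp\Big\{\rho_m\sum_{i\in[m]}(e^{s\theta_i}-1)\Big\}.
\]
Hence $Ee^{s\zeta}\le\exp(s^2e^{|s|}/2)$.

We write $X=O_*(\eps)$ if, for every assignment,
\[
|X|\le C\eps\int(1+|\zeta|)^C\,d\mu(\zeta)
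\]
for some nonrandom probability measure $\mu$ on $\mathcal Z$. By Jensen's inequality, $O_*(\eps)O_*(\eps')=O_*(\eps\eps')$, and $X/\eps$ has bounded moments of every fixed order. Sums and integrals of terms $O_*(\eps_j)$ with common constants are $O_*(\sum_j\eps_j)$.

\begin{lemma}\label{l:cum}
Let $X=\sum_iw_i\tz_i$ with real $w_i$, and suppose $K_m=\max_{i\in[m]}|w_i|\le1$ for all $m$. Then
\[
\log Ee^{\ii X}=-\tfrac12EX^2+O\Big(\sum_mn_mK_m^3\Big)=-\tfrac12EX^2-\tfrac{\ii}6EX^3+O\Big(\sum_mn_mK_m^4\Big).
\]
\end{lemma}

\begin{proof}
By independence it suffices to treat one stratum. For complex $s$ with $|s|K_m\le3/2$, each $e^{sw_i}$ has positive real part. By the Gauss--Lucas theorem, no derivative of $\prod_i(x+e^{sw_i})$ of order less than $n_m$ vanishes at $x=0$. So the elementary symmetric polynomials in the $e^{sw_i}$ are nonzero, and $Ee^{sX}\ne0$. Thus $\log Ee^{sX}$ is analytic on this disc, with real part at most $3n_m/2$. By Carath\'eodory's inequality its $r$th Taylor coefficient has modulus at most $3n_m(2K_m/3)^r$. Sum the series at $s=\ii$.
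\end{proof}

For $W=n^{-1/2}\sum_iw_i\tz_i$ with variance $s_W^2$, put
\[
\Psi_W(x)=\Phi(x/s_W)-\frac{EW^3}{6s_W^3}(x^2/s_W^2-1)\phi(x/s_W),
\]
and let $\hat\Psi_W$ be its Fourier--Stieltjes transform. If $|w_i|\le C$ and $s_W\ge c$, Lemma~\ref{l:cum} gives
\begin{equation}\label{e:low}
|Ee^{\ii vW}-\hat\Psi_W(v)|\le Cn^{-1}v^4e^{-cv^2},\qquad|v|\le c\sqrt n .
\end{equation}
Let $w_m^\uparrow$ be the quantile function of the $w_i$ in stratum $m$. Define $\chi_w$ in the same way as $\chi$, with $w_m^\uparrow$ in place of $A_m$.

\begin{lemma}\label{l:pair}
If $|w_i|\le K$, $u\ne0$ and $\zeta\in\mathcal Z$, then
\[
\Big|E\exp\Big(\zeta+\ii u\sum_iw_i\tz_i\Big)\Big|\le C\exp\{-cn\chi_w(u)^2/\min(1,K^2u^2)\}.
\]
\end{lemma}

\begin{proof}
Generate the assignment in stratum $m$ as follows. Draw $\min(n_{m1},n_{m0})$ disjoint pairs successively at random, put all other units in the larger arm, and treat one unit of each pair by a fair coin. Let $y_{ij}=1-\cos\{u(w_i-w_j)\}$, which is at most $\bar y=2\min(1,K^2u^2)$. For a pair $(i,j)$,
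\[
\frac{|e^{\theta_i+\ii uw_i}+e^{\theta_j+\ii uw_j}|^2}{(e^{\theta_i}+e^{\theta_j})^2}
=1-\frac{y_{ij}}{2\cosh^2\{(\theta_i-\theta_j)/2\}}\le1-y_{ij}/5 .
\]
Condition on the pairs and apply the Cauchy--Schwarz inequality. The squared modulus in the lemma is then at most $Ee^{2\zeta}\,E\prod_{\rm pairs}(1-y_{ij}/5)$.

Put $\chi_m=n_m^{-2}\sum_{i,j\in[m]}y_{ij}$, so that $\chi_w(u)=\sum_m\pi_m\chi_m$. After $r$ pairs have been drawn, the sum of $y_{ij}$ over the remaining ordered pairs is at least $n_m^2\chi_m-4rn_m\bar y$. So while $r\le n_m\chi_m/(8\bar y)$, the next $y_{ij}$ has conditional mean at least $\chi_m/2$. There are at least $cn_m\chi_m/\bar y$ such draws. Hence stratum $m$ contributes a factor at most $\exp(-cn_m\chi_m^2/\bar y)$, and Jensen's inequality completes the proof.
\end{proof}

\begin{lemma}\label{l:key}
Let $A_m$ and an admissible $(\eta,U)$ belong to a reference population satisfying Conditions~\ref{c1} and~\ref{c2}. Let $|w_i|\le C$ and $s_W\ge c$, put $e=\sum_m\pi_m\|w_m^\uparrow-A_m\|_1$, and let
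\[
\eps\ge\frac1{\eta^2n}+\frac1{U\sqrt n}+\frac{e}{\eta\sqrt n}.
\]
If $X=O_*(\eps)$, then for all $x$,
\begin{align}
\pr(|W-x|\le|X|)&\le C\eps(1+\eps)/(1+|x|),\label{e:ball}\\
|\pr(W\le x+X)-\Psi_W(x)|&\le C\{n^{-1}+\eps(1+\eps)/(1+|x|)\}.\label{e:pert}
\end{align}
\end{lemma}

\begin{proof}
We may multiply $\eps$ by a large constant. We first show that
\begin{equation}\label{e:H}
|Ee^{\zeta+\ii vW}|\le Ce^{-c|v|},\qquad\zeta\in\mathcal Z,\quad|v|\le1/\eps .
\end{equation}
Let $u=|v|/\sqrt n$, and let the constant $K$ bound $|w_i|$. We use $1-\cos x\ge x^2/3$ for $|x|\le2$.

If $u\le1/K$, this gives $\chi_w(u)\ge cu^2$, and Lemma~\ref{l:pair} gives the bound $Ce^{-cv^2}$.

If $u>1/K$, then $u\le U$ and $\chi(u)\ge c\eta$. This holds by admissibility when $u>\ur$, and by the cosine inequality when $u\le\ur$. Also $|\chi_w(u)-\chi(u)|\le2ue\le c\eta/2$, since $\eps$ was enlarged. Lemma~\ref{l:pair} gives the bound $Ce^{-cn\eta^2}$, and $n\eta^2\ge1/\eps\ge|v|$. This proves \eqref{e:H}.

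Let $R$ be an independent variable with density $k(x)\propto\{\sin(x/4)/x\}^4$. Its characteristic function vanishes outside $[-1,1]$, $ER^2<\infty$, and $k\ge c$ on $[-1,1]$. By Fourier inversion and \eqref{e:H},
\[
E[e^\zeta1\{|W-x|\le\eps\}]\le CE[e^\zeta k\{(W-x)/\eps\}]\le C\eps .
\]
Covering by intervals, we get $E[D'1\{|W-x|\le y\}]\le Cy$ for all $y\ge\eps$ and all nonnegative $D'=O_*(1)$.

Now write $|X|\le\eps D$ with $1\le D=O_*(1)$. On the event in \eqref{e:ball} we have $1+|x|\le(1+\eps)(1+|W|)D$. Split according to $2^j\le D<2^{j+1}$, and take $D'=(1+|W|)D^3=O_*(1)$. The probability is at most
\[
\frac{1+\eps}{1+|x|}\sum_{j\ge0}4^{-j}E[D'1\{|W-x|\le2^{j+1}\eps\}],
\]
which proves \eqref{e:ball}.

Applying \eqref{e:ball} conditionally on $R$ shows that $\pr(W\le x+X)$ and $\pr(W+\eps R\le x)$ differ by at most $C\eps(1+\eps)/(1+|x|)$. So do $E\Psi_W(x-\eps R)$ and $\Psi_W(x)$, because $|\Psi_W'(y)|\le C/(1+|y|)$. Finally, by inversion, \eqref{e:low} and \eqref{e:H},
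\[
|\pr(W+\eps R\le x)-E\Psi_W(x-\eps R)|\le\int_{|v|\le1/\eps}|Ee^{\ii vW}-\hat\Psi_W(v)|\frac{dv}{|v|}\le\frac Cn .\qedhere
\]
\end{proof}

\section{Proofs of Proposition~\ref{p:lin} and Theorem~\ref{t:edge}}\label{a:lin}

\begin{proof}[Proof of Proposition~\ref{p:lin}]
Fix a stratum and omit $m$ from its functions. For distribution functions $G',F'$ on $[0,1]$, put $\xi=G'(x)-F'(y)-d$ and
\[
K(x,y)=1+\{|G'(x)-G(x)|+|F'(y)-F(y)|\}/h(x,y).
\]
In all our uses the numerator vanishes where $h$ does. We claim that
\begin{equation}\label{e:det}
\Big|V_m(G',F')-V_m(G,F)-\int f_1\,d(G'-G)-\int f_0\,d(F'-F)\Big|\le C\iint\Big\{\frac1{n_m}+\frac{h^4}{(h+|d|)^3}\Big\}K^4 .
\end{equation}
The polynomial terms of $V_m$ leave products of changes in the means, which are at most $C\iint h^2K^2$. The minimum leaves the integrand
\[
|\min(d+\xi,0)-\min(d,0)-I\xi|\le|\xi|\,1\{|\xi|\ge|d|\}.
\]
When $|\xi|\ge|d|$ we have $h+|d|\le hK$, so this integrand is at most $h^4K^4/(h+|d|)^3$. This proves \eqref{e:det}.

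Now $\hat G(x)-G(x)=n_{m1}^{-1}\sum_{i\in[m]}[1\{Y_i(1)\le x\}-G(x)]\tz_i$ has coefficients of Euclidean norm at most $Ch$, and similarly for $\hat F$. Hence $K=O_*(1)$ at $(\hat G,\hat F)$, uniformly in $x,y$. The degrees-of-freedom factors in $\sigma_S^2$ and $\hs^2$ contribute $O(1/n_m)$ in each stratum. Summing over strata gives
\begin{equation}\label{e:lin}
\hs^2=\sigma_S^2+L+O_*(\Lambda+M/n).\qedhere
\end{equation}
\end{proof}

The next lemma is stated so that it also applies to the imputed population.

\begin{lemma}\label{l:stud}
Let a population satisfy Conditions~\ref{c1} and~\ref{c2}, and let $e$ be as in Lemma~\ref{l:key} with $w_i=a_i$. Suppose that $\hs^2=\sigma_S^2+L+O_*(\lambda)$, where $L=n^{-1}\sum_ib_i\tz_i$ and $|b_i|\le C$. Define $\Psi$ by \eqref{e:p}, and put
$\eps_0=\lambda+1/(\eta^2n)+1/(U\sqrt n)+e/(\eta\sqrt n)$.
Then $\pr(\hs=0)\le C\eps_0$, and for any $X=O_*(\eps_0)$,
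\[
\sup_t|\pr\{S\le t(\sigma/\sigma_S)\hs+X\}-\Psi(t)|\le C\eps_0 .
\]
\end{lemma}

\begin{proof}
We may assume that $\eps_0$ is small. Since $L=O_*(n^{-1/2})$, we have $(\hs^2-\sigma_S^2)^2=O_*(\eps_0)$. Markov's inequality gives the first claim. Also,
$\hs=\sigma_S+L/(2\sigma_S)+O_*(\eps_0)$.

For $|t|\le t_0=\eps_0^{-1/4}$, let $W=S-t\sigma L/(2\sigma_S^2)$. The event in the lemma becomes $W\le t\sigma+O_*\{(1+|t|)\eps_0\}$. The coefficients $w_i$ of $W$ differ from $a_i$ by $O(|t|/\sqrt n)$, which is small. So \eqref{e:pert} applies with $\eps=C(1+|t|)\eps_0$ and $x=t\sigma$, and the probability is $\Psi_W(t\sigma)+O(\eps_0)$.

With $\var_m$ and $\mu_{3,m}$ denoting central moments within stratum $m$ (divisor $n_m$), the standard sampling formulas are
\begin{equation}\label{e:mom}
\begin{split}
s_W^2&=\sum_m\pi_m\rho_m(1-\rho_m)\frac{n_m\var_m(w)}{n_m-1},\\
\sqrt nEW^3&=\sum_m\pi_m\rho_m(1-\rho_m)(1-2\rho_m)\frac{n_m^2\mu_{3,m}(w)}{(n_m-1)(n_m-2)}.
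\end{split}
\end{equation}
They give $EW^3=\gamma_1/\sqrt n+O(|t|/n)$ and
\[
t\sigma/s_W=t+\frac{\gamma_2t^2}{2\sigma\sigma_S^2\sqrt n}+O(|t|^3/n).
\]
Since $\sigma/s_W\in[1/2,2]$, Taylor's formula yields $\Psi_W(t\sigma)=\Psi(t)+O(1/n)$ uniformly in $t$. For $|t|>t_0$, use monotonicity of the probability in $t$, and the fact that $\Psi$ is within $C\eps_0$ of $0$ or $1$ there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:edge}]
Take the population as its own reference. By \eqref{e:lin} and Lemma~\ref{l:stud}, it suffices to show $e\le C\sqrt\delta$.

In one stratum, label the units $1,\dots,n_m$ so that $a_i$ is nondecreasing, and let $a_i^U=A_m(i/n_m)$. Apply the rearrangement inequality to $Y_i(1)$ and $Y_i(0)$ separately. It gives $\sum_ia_ia_i^U\ge\sum_ia_i^2$. Therefore
\[
\frac1{n_m}\sum_i(a_i^U-a_i)^2\le\frac1{n_m}\sum_i\{(a_i^U)^2-a_i^2\}=\frac{2}{\rho_m(1-\rho_m)}\iint(H_m^U-H_m).
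\]
Average over strata and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proofs of Theorem~\ref{t:boot} and Corollary~\ref{cor:rate}}\label{a:boot}

\begin{proof}[Proof of Theorem~\ref{t:boot}]
\emph{Step 1: linearization in the imputed population.}
We have $G_m^*=(n_{m1}\hat G_m+\lfloor n_{m0}\hat G_m\rfloor)/n_m$, and similarly for $F_m^*$. The rounding error vanishes where $G_m\in\{0,1\}$. Elsewhere it is at most $1/n_m\le2h_m$. So the function $K$ of \eqref{e:det}, evaluated at $(G_m^*,F_m^*)$ and denoted $K_m^*$, is $O_*(1)$. In particular,
\[
e^*=\sum_m\pi_m(\|G_m^*-G_m\|_1+\|F_m^*-F_m\|_1)=O_*(\sqrt{M/n}).
\]
Where $h_m=0$ we have $h_m^*=0$, and elsewhere $h_m^{*2}\le h_m^2+h_mK_m^*/n_m\le3h_m^2K_m^*$. Hence, conditionally on the data, $K$ at $(\hat G_m^*,\hat F_m^*)$ is $O_*(K_m^*)$.

Apply \eqref{e:det} at both pairs and subtract. Conditionally on the data,
\[
\hs^{*2}=\sigma^{*2}+L^*+O_*(\lambda^*),\qquad
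\lambda^*=\sum_m\pi_m\iint\Big\{\frac1{n_m}+\frac{h_m^4}{(h_m+|d_m|)^3}\Big\}K_m^{*4}.
\]
Here $L^*$ is \eqref{e:L} evaluated at the imputed outcomes, with the \emph{original} functions $f_{mz}$. As a function of the data, $\lambda^*=O_*(\Lambda+M/n)$.

\emph{Step 2: comparison of coefficients.}
Let $p^U$ and $\Psi^U$ belong to the co-monotonic population with marginals $G_m,F_m$. By \eqref{e:mom}, each of $\sigma^2,\gamma_1,\gamma_2$ is a $\pi_m$-weighted average of polynomials in stratum means of products $f\{Y(1)\}g\{Y(0)\}$. The coefficients are bounded, and $f,g$ are bounded and Lipschitz.

Replacing $H_m$ by $H_m^U$ changes such a mean by $\iint f'(x)g'(y)(H_m^U-H_m)$, by Hoeffding's identity. Between two co-monotonic populations the mean changes by at most $C$ times the $L^1$ distances of the quantile functions, which equal those of the distribution functions. So the coefficients of $p-p^U$ are $O(\delta)$. When $e^*\le c$, we also have $\sigma^*\ge\us/2$, and the coefficients of $p^*-p^U$ are $O(e^*)$.

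On $\{e^*\le c\}$, apply Lemma~\ref{l:stud} conditionally, with the true population as reference and $e\le Ce^*$. On $\{e^*>c\}$ we have $1\le Ce^{*2}=O_*(M/n)$. In both cases
\begin{equation}\label{e:star}
\sup_t|\pr^*(T^*\le t)-\Psi^U(t)|\le\kappa D,\qquad1\le D=O_*(1).
\end{equation}
Since $\sup_t|\Psi-\Psi^U|\le C\delta/\sqrt n$, Theorem~\ref{t:edge} gives the first assertion.

\emph{Step 3: coverage.}
We may assume that $\kappa$ is small. Let $q_a=z_a-n^{-1/2}p^U(z_a)$. Then $\Psi^U(q_a)=a+O(1/n)$, and $(\Psi^U)'\ge c$ near $z_a$. By \eqref{e:star}, $|q_a^*-q_a|\le C\kappa D$ on $\{\kappa D\le c\}$. The complement of this event has probability $O(\kappa)$.

Put $r=\sigma_S/\sigma$, so that $c\delta\le r-1\le C\delta$. Apply Lemma~\ref{l:stud} with $t=rq_a$ and $X=(q_a^*-q_a)\hs1\{\kappa D\le c\}$. This gives
\[
\pr(S\le q_a^*\hs)=\Psi(rq_a)+O(\kappa_\delta)=\Phi(rz_a)+O(\kappa_\delta).
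\]
By \eqref{e:ball}, the same holds with a strict inequality. Finally, $\Phi(rz)-\Phi(z)$ lies between $c\delta$ and $C\delta$ for fixed $z>0$. The last assertion follows from $\sqrt{\delta/n}/\eta\le s\delta+1/(s\eta^2n)$ with a small constant $s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
(i) Where $G_m(x)\in\{0,1\}$ we have $h_m^2\le|d_m|/n_m$, so the integrand of $\Lambda_m$ is at most $1/n_m$. For the other $x$, put $h=n_m^{-1/2}\ge h_m$ and fix $y$. By Condition~\ref{c3}, the set of such $x$ with $jh\le|d_m|<(j+1)h$ has length at most $C(h+\omega_m)$. The integrand there is at most $h(1+j)^{-3}$. Hence $\Lambda_m\le C\omega_mn_m^{-1/2}$.

Next, $A_m$ satisfies the inequality of Condition~\ref{c3} with $\ell'=2\ell/\ur$. The function
\[
\tilde A_m(s)=\inf_{0<s'\le s}\{A_m(s')+\ell'(s-s')\}
\]
is nondecreasing, $\ell'$-Lipschitz and within $\ell'\omega_m$ of $A_m$. So its law dominates $1/\ell'$ times Lebesgue measure on its range, an interval of length $r_m\le C$. For $u>\ur$,
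\[
1-\Big|\int_0^1e^{\ii u\tilde A_m}\Big|\ge\frac{r_m}{\ell'}\Big\{1-\frac{|\sin(ur_m/2)|}{ur_m/2}\Big\}\ge cr_m^3 .
\]
Put $\bar\omega=\sum_m\pi_m\omega_m$. Since $\sigma_S\ge\us$, we have $\sum_m\pi_mr_m\ge c-C\bar\omega$. If $\bar\omega$ is small, then $\chi(u)\ge c-Cu\bar\omega$, so a pair $(c,c/\bar\omega)$ is admissible. Otherwise use $(1,\ur)$. In both cases $\eta\ge c$ and $1/U\le C\bar\omega$. The bound on $\kappa$ follows because $M/n=\sum_m\pi_m/n_m$ and $n_m\le n$.

(ii) The integrand of $\sqrt{n_m}\Lambda_m$ is at most $1$. It tends to zero almost everywhere off the set where the limits satisfy $0<G_m(x)=F_m(y)<1$. That set is null when there is no common jump, so $\Lambda=o(n^{-1/2})$. Also $\chi$ converges locally uniformly to a continuous function that is positive on $(0,\infty)$. Thus each fixed $U$ is eventually admissible with some fixed $\eta$, and then $\limsup\sqrt n\kappa_\delta\le1/U$. Let $U\to\infty$ slowly.
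\end{proof}

\section{Proof of Theorem~\ref{t:sharp}}

Put $\lambda=1/(J\sqrt N)\ge1/N$ and $\theta=\lambda/\sqrt M+1/N$. By the choice of $c_0$ and $M_0$, we can make $\theta/\lambda$ as small and $N$ as large as we wish.

A \emph{grid population} is a co-monotonic population with outcomes in $\{1/J,\dots,1\}$. Let $G^0$ be uniform on this set, and let $\sigma_0^2=4\var(G^0)\ge1/4$. For laws $G,F$ on the grid, put
\begin{gather*}
K=1+\sqrt N(\|G-G^0\|_\infty+\|F-G^0\|_\infty),\qquad
D=J^{-2}\sum_{j=1}^{J-1}|G(j/J)-F(j/J)|,\\
\mathcal W=\int_0^1(G^{-1}-F^{-1})^2=2\iint_{x<y}[\{G(x)-F(y)\}_++\{F(x)-G(y)\}_+].
\end{gather*}
The diagonal grid cells contribute $D$ to the last integral. On a cell $j$ steps off the diagonal, the integrand is at most $2(K/\sqrt N-j/J)_+$. Together with a direct calculation of $V_m$ at $\rho_m=1/2$, this gives
\begin{equation}\label{e:grid}
\mathcal W=D+O(K^2/N)=O(K^2\lambda),\qquad V_m(G,F)=4\var\{(G+F)/2\}-\mathcal W .
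\end{equation}
A subscript $m$ denotes evaluation at $(G_m,F_m)$, and a hat denotes evaluation at $(\hat G_m,\hat F_m)$.

For independent samples, the sup-norm error of the empirical distribution function from $k$ observations exceeds $x$ with probability at most $2e^{-2kx^2}$ (Massart, 1990). Sampling without replacement can only decrease the mean of a convex function of a vector sum (van der Vaart and Wellner, 1996, Proposition~A.1.9). Hence $E\hat K_m^4\le CK_m^4$. Define
\[
\bar K=M^{-1}\sum_mK_m^4,\qquad B=M^{-1}\sum_m(E\hat D_m-D_m).
\]
Each summand of $B$ lies in $[0,C\lambda]$. Split the strata into two halves, of sizes $\lfloor M/2\rfloor$ and $\lceil M/2\rceil$.

\begin{lemma}\label{l:grid}
Consider a grid population with $\bar K\theta\le c$. Suppose $|X|\le X_1+X_2$, where $X_j\ge0$ depends only on the assignment in half $j$. Then, for all $x$ and for bounded $t$,
\begin{align}
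\pr(S\le x+X)&=\Phi(x/\sigma)+O(\bar K\theta+EX_1+EX_2),\label{e:half}\\
\pr(T\le t)&=\Phi[t\{1-B/(2\sigma_0^2)\}]+O(\bar K\theta).\label{e:bias}
\end{align}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l:key} to the whole experiment and to each half, with reference $\mathcal P_J$. The proof of Corollary~\ref{cor:rate} gives $\eta\ge c$ and $U\ge cJ$. Also $e\le C\bar K^{1/4}/\sqrt N$ is small, so the variances are bounded below and $\eps=C\bar K\theta$ is allowed. Since $ES^3=0$, \eqref{e:pert} gives \eqref{e:half} for $X=0$. Now condition on half $j$ and apply \eqref{e:ball} to the other half. This gives $\pr(|S-x|\le2X_j)\le C(\bar K\theta+EX_j)$, and \eqref{e:half} follows.

By \eqref{e:grid}, $\hs^2$ is the average of the independent terms $4\hat v_m-\hat{\mathcal W}_m+O(1/N)$, where $\hat v_m$ is the variance of the pooled observed outcomes in stratum $m$. The first two pooled moments are unbiased for those of $(G_m+F_m)/2$. Their variances are at most
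\[
CN^{-2}\sum_{i\in[m]}\tau_i^2=C\mathcal W_m/N\le CK_m^2\lambda^2 .
\]
Also $E\hat{\mathcal W}_m^2\le CK_m^4\lambda^2$. So each term has variance at most $CK_m^4\lambda^2$, and
$E\hs^2=\sigma^2-B+O(\bar K/N)$.

Thus $|\hs-(E\hs^2)^{1/2}|\le C|\hs^2-E\hs^2|$ is bounded by a sum $X_1+X_2$ with mean $O(\bar K\theta)$. In particular $\pr(\hs=0)=O(\bar K\theta)$. Now \eqref{e:bias} follows from \eqref{e:half}, because $B^2\le C/N$ and $B|\sigma^2-\sigma_0^2|\le C\bar K/N$.
\end{proof}

Now consider $\mathcal P_J$, for which $\bar K\le C$. Its imputed population is a grid population with marginals exactly $(\hat G_m,\hat F_m)$. Hence $E\bar K^*\le C$, and the event $\bar K^*\theta>c$ has probability $O(\theta)$. Also $B^*$ is an average of independent terms in $[0,C\lambda]$, so $\var(B^*)\le C\theta^2$.

We claim that $B-EB^*\ge c\lambda$. Fix a stratum, and let $g_j=G_m(j/J)=F_m(j/J)$. Let $\xi_j=\hat G_m(j/J)-\hat F_m(j/J)$, and let $\xi_j+\xi_j^*$ be its bootstrap counterpart. Then
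\[
B-EB^*=J^{-2}\sum_{j=1}^{J-1}(2E|\xi_j|-E|\xi_j+\xi_j^*|).
\]
The variable $\xi_j=2\{\hat G_m(j/J)-g_j\}$ has variance $v_j=4g_j(1-g_j)/(N-1)$. It is an affine function of a hypergeometric variable whose variance is at least $c\sqrt N$. Such variables are asymptotically normal when the variance diverges (H\'ajek, 1960). As $\sqrt{2/\pi}>0.79$, we get $E|\xi_j|\ge0.76\sqrt{v_j}$ for all $j$ once $N$ is large.

Next, $\xi_j^*$ has conditional mean zero. Its conditional variance is at most
\[
2\{\hat G_m(1-\hat G_m)+\hat F_m(1-\hat F_m)\}/(N-1),
\]
evaluated at $j/J$, and by concavity this has mean at most $v_j$. So $E|\xi_j+\xi_j^*|\le\sqrt{2v_j}$. Therefore
$B-EB^*\ge0.1J^{-2}\sum_j\sqrt{v_j}\ge c\lambda$, as claimed.

The assertion about $\pr^*(T^*\le1)$ follows from \eqref{e:bias} for both populations and Markov's inequality. For coverage, invert \eqref{e:bias} on $\{\bar K^*\theta\le c\}$ to get $q_a^*=z_a\{1+B^*/(2\sigma_0^2)\}+O(\bar K^*\theta)$. On this event,
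\[
q_a^*\hs=z_a\sigma\Big(1-\frac{B-EB^*}{2\sigma_0^2}\Big)+O(\bar K^*\theta+|B^*-EB^*|+|\hs^2-E\hs^2|).
\]
The remainder is bounded by a sum $X_1+X_2$ with mean $O(\theta)$. By \eqref{e:half}, with $z=z_{1-\alpha/2}$,
\[
\pr(\tau\in\mathcal I^*)=1-\alpha-z\phi(z)(B-EB^*)/\sigma_0^2+O(\theta).
\]
This proves the theorem. Ties play no role: the statistics and the imputed outcomes are continuous in the data, and \eqref{e:half} absorbs any sufficiently small perturbation that separates tied values.\qed

\section{Proof of Theorem~\ref{t:deb}}

We may assume that $N$ is large. Write $z=z_a$, $\xi_m=\hat d_m-d_m$ and $\eps=(N\log N)^{-1/2}+\delta N^{-0.4}$. Call a variable \emph{negligible} if it is $O(\eps)$ outside an event of probability $O(1/N)$. A variable that is $O_*(1)$ exceeds $N^{0.01}$ with probability $O(1/N)$.

For both the true and the imputed population, $|\beta_m|\le Cn^{-1/2}$ whenever the variance of $S$ is bounded below. Also
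\[
s_m^2\le\frac{1}{4\rho_m(1-\rho_m)(n_m-1)}\le\frac2{3\ur N},\qquad\text{so that}\quad e^{\Omega^2s_m^2/2}\le N^{1/120}.
\]

\emph{Step 1: removing the stars.}
Let
\[
e_m=\|G_m^*-G_m\|_1+\|F_m^*-F_m\|_1+\|H_m^U-H_m\|_1,\qquad\bar e=\sum_m\pi_me_m=O_*(N^{-1/2}+\delta).
\]
Then $\|H_m^*-H_m\|_1\le e_m$. As in Section~\ref{a:boot}, outside an event of probability $O(1/N)$ we have $\sigma^*\ge\us/2$ and $|\sigma^*-\sigma|+|\bar p^*(z)-\bar p(z)|\le C\bar e$.

By Hoeffding's identity, $n_m\var(\hat d_m)$ and $\sqrt n\,\cov(\hat d_m,S)$ are bounded linear combinations of values and one-dimensional integrals of the functions $H_m(x,y)-G_m(x)F_m(y)$, $G_m(x\wedge x')-G_m(x)G_m(x')$ and $F_m(y\wedge y')-F_m(y)F_m(y')$. Therefore
\[
\iint(\sqrt n|\beta_m^*-\beta_m|+N|s_m^{*2}-s_m^2|)\le C(e_m+\bar e).
\]
Differentiating under the integral gives $|\partial\psi_a/\partial\beta|\le CN^{1/120}\log N$ and $|\partial\psi_a/\partial s^2|\le\Omega N^{1/120}$. So replacing $\beta_m^*,s_m^*,\bar p^*$ by $\beta_m,s_m,\bar p$ changes $\tilde\sigma_a^2$ and $n^{-1/2}\bar p^*(z)$ by at most $CN^{-0.49}\bar e$. This is negligible.

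\emph{Step 2: splitting frequencies.}
Let $\bar L$ be \eqref{e:L} with $I_m$ replaced by $1/2$, and let $\bar\gamma_2=\sqrt n\,\cov(S,\bar L)$. The functional $V_m+\iint|d|$ is a polynomial in moments. So the argument for \eqref{e:lin} gives
\[
\hs^2+\sum_m\pi_m\iint|\hat d_m|=\sigma_S^2+\sum_m\pi_m\iint|d_m|+\bar L+O_*(1/N).
\]
Put $\Omega_0=N^{0.45}$ and $g(x)=(2/\pi)\int_0^{\Omega_0}(1-\cos ux)u^{-2}du$. Then $|g'|\le2$ and $|g''|\le\Omega_0$.

Split the integral for $\psi_a(\hat d_m,\beta_m,s_m^2)-|d_m|$ at $\Omega_0$ and $\Omega$. On $[0,\Omega_0]$, dropping the exponential factor costs $O(\Omega_0/N)$. By Taylor's formula this part equals $g'(d_m)(\xi_m-z\beta_m)+O_*(N^{-0.55})$. The part beyond $\Omega$ is $O(1/\Omega)$. Hence $\tilde\sigma_a^2=\sigma_S^2+L'+zk+\Pi$ up to a negligible term, where
\begin{gather*}
L'=\bar L-\sum_m\pi_m\iint g'(d_m)\xi_m,\qquad k=\sum_m\pi_m\iint g'(d_m)\beta_m=O(n^{-1/2}),\\
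\Pi=\frac2\pi\sum_m\pi_m\iint\int_{\Omega_0}^{\Omega}\frac{e^{u^2s_m^2/2}\cos\{u(d_m+\xi_m-z\beta_m)\}-\cos(ud_m)}{u^2}\,du=O(N^{-0.44}).
\end{gather*}
The statistic $L'$ is linear with coefficients $O(1/n)$, and $\cov(S,L')=\bar\gamma_2/\sqrt n-\sigma k$.

Expanding the square root shows that $\tilde c_a-z\sigma_S\to0$ in probability, uniformly. It also shows that $S\le\tilde c_a$ is the event
\[
W-Q-N^{-0.26}\xi_0\le x_0+\text{negligible},
\]
where
\[
W=S-\frac{zL'}{2\sigma_S},\qquad Q=\frac{z\Pi}{2\sigma_S},\qquad x_0=z\sigma_S-\frac{\sigma_S\bar p(z)}{\sqrt n}+\frac{z^2k}{2\sigma_S}.
\]

\emph{Step 3: the law of $W-Q$.}
Write $Q=\int e^{\ii\zeta}d\nu(\zeta)$. Here $\nu$ is a complex measure of total variation $O(N^{-0.44})$, carried by the statistics $\zeta=u\xi_m(x,y)$ with $|u|\le\Omega$. Each such $\zeta$ involves a single stratum, has coefficients $O(\Omega/n_m)$, and has variance $O(\log N)$.

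Let $\mu(x)$ be the conditional mean of $Q$ given $S=x$ that we would obtain if each pair $(S,\xi_m(x',y'))$ were Gaussian with its true covariance. Under that law $\xi_m$ has conditional mean $\beta_mx/\sigma$ and conditional variance $s_m^2$. Thus
\[
\mu(x)=\frac{z}{\pi\sigma_S}\sum_m\pi_m\iint\int_{\Omega_0}^{\Omega}\frac{\cos[u\{d_m+(x/\sigma-z)\beta_m\}]-\cos(ud_m)}{u^2}\,du .
\]
So $\mu(z\sigma)=0$, $|\mu'|\le Cn^{-1/2}\log N$, and $\mu$ and $\mu''$ are bounded.

The function $\Upsilon(x)=\Psi_W(x)+\sigma^{-1}\phi(x/\sigma)\mu(x)$ has two bounded derivatives. Its Fourier--Stieltjes transform is
\[
\hat\Upsilon(v)=\hat\Psi_W(v)-\ii v\int e^{-\var(vS+\zeta)/2}d\nu(\zeta).
\]
We claim that
\begin{equation}\label{e:ups}
\sup_x|\pr(W-Q-N^{-0.26}\xi_0\le x)-\Upsilon(x)|\le CN^{-0.52}.
\end{equation}
Convolution with the jitter changes $\Upsilon$ by $O(N^{-0.52})$. By inversion, it remains to bound
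\[
\int|Ee^{\ii v(W-Q)}-\hat\Upsilon(v)|\exp(-N^{-0.52}v^2/2)\frac{dv}{|v|}.
\]
We consider three ranges.

For $|v|\le N^{0.1}$, write $e^{-\ii vQ}=1-\ii vQ+O(v^2N^{-0.88})$. The first term is handled by \eqref{e:low}. For the second, apply Lemma~\ref{l:cum} to $vW+\zeta$. Its remainder is $O(|v|^3/\sqrt n+\Omega^3/N^2)=O(N^{-0.2})$. Also $\var(vW+\zeta)-\var(vS+\zeta)=O(N^{-0.3})$. Hence
\[
Ee^{\ii(vW+\zeta)}=e^{-\var(vS+\zeta)/2}+O(N^{-0.2}).
\]
This range contributes $O(n^{-1}+N^{0.1-0.44-0.2}+N^{0.2-0.88})=O(N^{-0.54})$.

For $N^{0.1}<|v|\le N^{0.27}$, expand $e^{-\ii vQ}$ through degree five. The remainder is $O(N^{-1.02})$. Each term is a mixture, of bounded total variation, of $Ee^{\ii(vW+\zeta_1+\dots+\zeta_j)}$ with $j\le5$. The statistic in the exponent has coefficients $o(1)$ and standard deviation at least $c|v|-C\sqrt{\log N}$. Its remainder in Lemma~\ref{l:cum} is $O(|v|^3/\sqrt n+1)=o(v^2)$. So each term is $O(e^{-cv^2})$, and so is $\hat\Upsilon(v)$. This range contributes $O(1/N)$.

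For $|v|>N^{0.27}$, the Gaussian factor makes the contribution $O(1/N)$. This proves \eqref{e:ups}.

\emph{Step 4: conclusion.}
Since $\Upsilon'$ is bounded, \eqref{e:ups} gives $\pr(S\le\tilde c_a)=\Upsilon(x_0)+O(\eps)$. As $x_0-z\sigma=O(\delta+n^{-1/2})$, we have $\mu(x_0)=O(\eps)$. Further,
\[
s_W^2=\sigma^2-z(\bar\gamma_2/\sqrt n-\sigma k)/\sigma_S+O(1/n),\qquad EW^3=\gamma_1/\sqrt n+O(1/n).
\]
The terms in $k$ and $\bar\gamma_2$ cancel in $x_0/s_W$, up to $O(\delta/\sqrt n)$, leaving
\[
\frac{x_0}{s_W}=\frac{z\sigma_S}\sigma+\frac{\gamma_1(z^2-1)}{6\sigma^3\sqrt n}+O(\delta/\sqrt n+1/n).
\]
Hence $\Psi_W(x_0)=\Phi(z\sigma_S/\sigma)+O(\eps)$, which is the first assertion.

The endpoints of $\tilde{\mathcal I}$ are in the correct order with probability $1-O(1/N)$. The two-sided bounds follow as in Theorem~\ref{t:boot}, because the first-order gain $c\delta$ absorbs $\delta N^{-0.4}$.\qed

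\section{Proof of Theorem~\ref{t:low}}

We construct two priors on populations that generate almost the same data but have different sharp variances. Put $\lambda=1/(J\sqrt{N\log n})$ and $z=z_{1-\alpha/2}$. The constants $c,C$ below do not depend on $c_0$.

\begin{lemma}\label{l:prior}
For each integer $k\ge1$ there are symmetric probability measures $\nu_0,\nu_1$ on $[-1,1]$ with equal moments up to order $k$, such that $\int\vartheta^2d\nu_b\le C/k^2$ for $b=0,1$ and $\int|\vartheta|\,d(\nu_1-\nu_0)\ge c/k$.
\end{lemma}

\begin{proof}
Let $\mathcal J(x)\propto\{\sin(kx/2)/\sin(x/2)\}^4$ be the Jackson density on $[-\pi,\pi]$. It is a cosine polynomial of degree $2k-2$ with nonnegative coefficients. It satisfies $\mathcal J(0)\ge ck$ and $\int x^2\mathcal J\le C/k^2$.

Let $\nu_b$ be the law of $\sin(x/2)$ when $x$ has density $\mathcal J(x)\{1+(-1)^b\cos4kx\}$. We have $\mathcal J(x)\cos4kx=\sum_{2k<r<6k}c_r\cos rx$, with $c_r\ge0$ and $\sum_rc_r=\mathcal J(0)$. Odd moments vanish by symmetry. Even moments up to order $k$ agree by orthogonality. Finally, $\int_{-\pi}^\pi|\sin(x/2)|\cos rx\,dx=-4/(4r^2-1)$, which gives the last bound.
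\end{proof}

\emph{Step 1: the priors.}
In the first $\lfloor M/2\rfloor$ strata, let $Y_i(0)=0$ and let the $Y_i(1)$ be independent and uniform on $[0,1]$.

In each other stratum, independently draw $\vartheta_m\sim\nu_b$, where $k=\lceil C\log n\rceil$ with $C$ large. Put $t_m=\vartheta_m(\log n/N)^{1/2}$, so that $|t_m|\le c_0/J$. With $g_j=\sin(2\pi j/J)/(2\pi)$, let $G^t$ be the law on $\{1/J,\dots,1\}$ with $G^t(j/J)=j/J+tg_j$. Its cell probabilities are $J^{-1}(1+t\varsigma_j)$, where $|\varsigma_j|\le1$ and $\sum_j\varsigma_j=0$. Its mean does not depend on $t$, because $\sum_jg_j=0$. Set
\[
Y_i(1)=(G^{t_m})^{-1}(U_i),\qquad Y_i(0)=(G^0)^{-1}(U_i),
\]
with independent uniform $U_i$. Write $E_b$ for expectation over prior $b$ and the assignment. Lemma~\ref{l:prior} gives
\begin{equation}\label{e:t}
E_bt_m^2\le\frac C{N\log n},\qquad E_1|t_m|-E_0|t_m|\ge\frac c{\sqrt{N\log n}} .
\end{equation}

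These populations are co-monotonic. By Massart's inequality, for small $c_0$, all stratum marginals are within $1/(100J)$ of their generating laws except with probability $n^{-2}$. In that case the population lies in $\mathcal C_J$. Let $\sigma_0^2\ge c$ be the prior mean of $\sigma^2$ when all $t_m=0$. Then $\sigma_S-\sigma_0\to0$ in probability under both priors.

Given $t_m=t$, the effect $\tau_i$ is nonzero only if $U_i$ lies between $j/J$ and $j/J+tg_j$ for some $j$. It then equals $-\mathrm{sign}(tg_j)/J$. Hence
\begin{equation}\label{e:tau}
E\tau_i=0,\qquad E\tau_i^2=|t|J^{-2}\sum_j|g_j|,\qquad
E[\tau_i1\{Y_i(w)=j/J\}]=tu_j+(-1)^w|t|v_j
\end{equation}
for $w=0,1$, where $u_j=-(g_j+g_{j-1})/(2J)$ and $v_j=(|g_j|-|g_{j-1}|)/(2J)$. Note that $\sum_j|u_j|\le1$, $|v_j|\le J^{-2}$ and $\sum_jv_j=0$. Also $cJ\le\sum_j|g_j|\le J$, since $J\ge3$.

\emph{Step 2: the data do not separate the priors.}
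Condition on the assignment. In the second group of strata, the control outcomes have law $G^0$. For any set of treated units in one stratum, the likelihood ratio relative to $t=0$ is
\[
\mathrm{LR}(t)=\prod_i(1+t\varsigma_{j_i})=\sum_rt^re_r ,
\]
where $j_i/J$ is the observed outcome. Under $t=0$ the elementary symmetric polynomials $e_r$ are orthogonal, with $Ee_r^2\le N^r/r!$. By moment matching, for $l=0,1$,
\begin{equation}\label{e:tv}
\Big\|\int t^l\,\mathrm{LR}(t)\,d(\nu_1-\nu_0)\Big\|_2\le2\Big\{\sum_{r\ge k}\frac{(\log n)^r}{r!}\Big\}^{1/2}\le n^{-4}.
\end{equation}
In particular, the two laws of the full data are within $n^{-3}$ in total variation.

\emph{Step 3: a benchmark interval.}
For an interval $\mathcal I$, let $\Delta(\mathcal I)$ be its mean coverage under prior $1$ minus its mean coverage under prior $0$. Consider the interval $\mathcal I_0$ with endpoints $\hat\tau\pm z\sigma_0/\sqrt n$.

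Given the assignment and the $t_m$,
\[
S=n^{-1/2}\sum_i(2Z_i-1)\{Y_i(1)+Y_i(0)\}
\]
is a symmetric sum of independent bounded terms, at least $n/3$ of which are uniform. Let $s^2\ge c$ be its variance. Its characteristic function is within $Cn^{-1}v^4e^{-cv^2}$ of $e^{-s^2v^2/2}$ for $|v|\le c\sqrt n$. It is bounded everywhere by $|\sin(v/2\sqrt n)/(v/2\sqrt n)|^{n/3}$. By inversion, the conditional coverage is $2\Phi(z\sigma_0/s)-1+O(1/n)$.

A stratum of the second group contributes $M^{-1}\{2\var(G^{t_m})+2\var(G^0)-E\tau_i^2\}$ to $s^2$. Here $\var(G^t)$ is affine in $t$, and $E_bt_m=0$. Taylor's formula, \eqref{e:t} and \eqref{e:tau} give
\[
\Delta(\mathcal I_0)\ge c\lambda-C\{(N\log n)^{-1}+n^{-1}\}.
\]
Both error terms are at most $Cc_0\lambda$. So $\Delta(\mathcal I_0)\ge c\lambda/2$ if $c_0$ is small.

\emph{Step 4: every asymptotically sharp interval behaves like the benchmark.}
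Regard any auxiliary randomization as part of the data. Write $\sqrt n\tau=X+X'+\Xi$. The terms $X$ and $X'$ are the contributions of the treated and control units in the first group of strata, and $\Xi$ is the contribution of the second group.

The term $X$ is observed. The term $X'$ is independent of the data and of $\Xi$. It is a normalized sum of at least $n/6$ uniform variables, so by inversion its distribution function $F_n$ has three bounded derivatives. Given the data and $\Xi=y$, the coverage of $[\hat\tau_-,\hat\tau_+]$ is
\[
F_n(\sqrt n\hat\tau_+-X-y)-F_n(\sqrt n\hat\tau_--X-y).
\]
Let $\psi(y)$ be this function for $\mathcal I$ minus the same function for $\mathcal I_0$. Then $\psi$ and its first three derivatives are bounded. By asymptotic sharpness, $\psi'(0)$ and $\psi''(0)$ tend to zero in $L^2$ under both priors. Moreover,
\[
\Delta(\mathcal I)-\Delta(\mathcal I_0)=E_1\psi(\Xi)-E_0\psi(\Xi).
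\]

Given the $t_m$, $\Xi$ is a sum of independent centred terms. So \eqref{e:t} and \eqref{e:tau} give $E_b\Xi^4\le C\{\lambda^2+\lambda/(nJ^2)\}\le C\lambda^2$. Taylor's formula and the Cauchy--Schwarz inequality yield
\[
E_b\psi(\Xi)=E_b\psi(0)+E_b\{\psi'(0)\Xi\}+o(\lambda).
\]
By Step~2, the first term differs between the priors by $O(n^{-3})$.

In the second term, replace $\Xi$ by its conditional mean given the data and the $t_m$. By \eqref{e:tau}, this mean is
\[
n^{-1/2}\sum_i\frac{t_mu_{j_i}}{p_i}+n^{-1/2}\sum_i\frac{(-1)^{Z_i}|t_m|v_{j_i}}{p_i}.
\]
The sums run over the second group of strata, and $p_i\ge1/(2J)$ is the probability of the outcome observed for unit $i$.

Given the $t_m$ and the assignment, the second sum has independent centred terms of size at most $2|t_m|/J$. Its $L^2$ norm is therefore $O(\lambda)$, and it contributes $o(\lambda)$.

In the $i$th term of the first sum, $1/p_i$ cancels the factor of unit $i$ in the likelihood. Apply \eqref{e:tv} with $l=1$ to the remaining units of that stratum, and with $l=0$ to the other strata. The contributions of this term under the two priors then differ by $O(n^{-3})$. Summing over $i$ gives $o(\lambda)$.

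Thus $\Delta(\mathcal I)=\Delta(\mathcal I_0)+o(\lambda)\ge c\lambda/3$ for large $n$. On the other hand,
\[
|\Delta(\mathcal I)|\le2\sup_{\mathcal C_J}|\pr(\tau\in\mathcal I)-(1-\alpha)|+2n^{-2}.
\]
Since $n^{-2}=o(\lambda)$, the theorem follows.\qed

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}\small
\item Aronow, P. M., Green, D. P. and Lee, D. K. K. (2014). Sharp bounds on the variance in randomized experiments. \emph{Ann. Statist.} 42, 850--871.
\item Babu, G. J. and Singh, K. (1985). Edgeworth expansions for sampling without replacement from finite populations. \emph{J. Multivariate Anal.} 17, 261--278.
\item Bloznelis, M. (2003). An Edgeworth expansion for Studentized finite population statistics. \emph{Acta Appl. Math.} 78, 51--60.
\item Brennan, J., Lahaie, S., Javanmard, A., Doudchenko, N. and Pouget-Abadie, J. (2025). Integer programming for generalized causal bootstrap designs. \emph{ICML}; arXiv:2410.21464.
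\item Cai, T. T. and Low, M. G. (2011). Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39, 1012--1041.
\item Chen, J. and Sitter, R. R. (1993). Edgeworth expansion and the bootstrap for stratified sampling without replacement from a finite population. \emph{Canad. J. Statist.} 21, 347--357.
\item Chen, L. H. Y. and Shao, Q.-M. (2007). Normal approximation for nonlinear statistics using a concentration inequality approach. \emph{Bernoulli} 13, 581--599.
\item D\"umbgen, L. (1993). On nondifferentiable functions and the bootstrap. \emph{Probab. Theory Related Fields} 95, 125--140.
\item H\'ajek, J. (1960). Limiting distributions in simple random sampling from a finite population. \emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5, 361--374.
\item Imbens, G. and Menzel, K. (2021). A causal bootstrap. \emph{Ann. Statist.} 49, 1460--1488.
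\item Lebowitz, J. L., Pittel, B., Ruelle, D. and Speer, E. R. (2016). Central limit theorems, Lee--Yang zeros, and graph-counting polynomials. \emph{J. Combin. Theory Ser. A} 141, 147--183.
\item Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113, 221--253.
\item Massart, P. (1990). The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.} 18, 1269--1283.
\item Mikhaeil, J. M. and Green, D. P. (2024). Sharp bounds on the variance of general regression adjustment in randomized experiments. arXiv:2411.00191.
\item Shao, Q.-M. and Zhou, W.-X. (2016). Cram\'er type moderate deviation theorems for self-normalized processes. \emph{Bernoulli} 22, 2029--2079.
\item Tian, P., Yang, F. and Ding, P. (2025). Stratified permutational Berry--Esseen bounds and their applications to statistics. arXiv:2503.13986.
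\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\item Yu, H., Zhu, K. and Liu, H. (2024). Sharp variance estimator and causal bootstrap in stratified randomized experiments. arXiv:2401.16667.
\end{list}

\end{document}
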